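\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newenvironment{pf}{\noindent{\sc Proof}.\enspace}{\hfill\rule{2mm}{2mm}\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^N}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\renewcommand{\O}{\Omega}
\newcommand{\de}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\done}{\hfill\rule{2mm}{2mm}\medskip}

\title{Brock's inequality for the first nontrivial Steklov eigenvalue on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask for which volumes geodesic balls maximize the first nontrivial Steklov eigenvalue among subdomains of the sphere $\Sn$. In every dimension we prove that they do, uniquely and with a stability estimate, in an explicit range of radii. No assumption is made on the topology or the position of the competing domains. We also show that, in contrast to the Neumann problem, maximality fails inside a hemisphere for every $N\ge5$. Finally we locate the transition: as $N\to\infty$, it takes place at the radius $\frac\pi2-(1+o(1))N^{-1/4}$. The main tool is a monotonicity formula which yields sharp weighted isoperimetric inequalities on the sphere.

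\bigskip
\noindent\textbf{MSC 2020}: 35P15 - 58J50 - 49Q20 - 49R05.
\end{abstract}

\section{Introduction}
Let $\Sn\subset\R^{N+1}$ be the unit sphere, $N\ge2$. By a domain we mean a connected open set $\O\subset\Sn$ with smooth nonempty boundary. Its Steklov eigenvalues $0=\nu_1(\O)<\nu_2(\O)\le\dots$ are the numbers $\nu$ for which
$$
\Delta u=0\quad\text{in $\O$},\qquad \de_\eta u=\nu u\quad\text{on $\de\O$}
$$
has a nonzero solution, $\eta$ being the outer unit normal. Fall and Weth \cite{FW} introduced the \emph{Weinstock--Brock profile} of a manifold and showed how curvature enters its expansion at small volume. We are concerned with the profile of the positively curved model space,
$$
W\!B_{\Sn}(v):=\sup_{\O\subset\Sn,\ |\O|=v}\nu_2(\O).
$$

The profiles of the other two model spaces are known. In $\R^N$, balls maximize $\nu_2$ at given volume by Brock's inequality \cite{Brock}, which followed work of Weinstock \cite{Weinstock} and was made quantitative in \cite{BDR}. The same is true in hyperbolic space, by results of Binoy and Santhanam \cite{BS} and of Castillon and Ruffini \cite{CR}. On the sphere, Escobar \cite{Escobar} treated simply connected domains for $N=2$, while Castillon and Ruffini \cite{CR} found equatorial strips which do better than balls. For the Neumann problem, balls are optimal among subdomains of a hemisphere in every dimension, by a theorem of Ashbaugh and Benguria \cite{AB}; see also \cite{BMN}. This suggests that Brock's inequality should hold in a hemisphere as well (compare the introduction of \cite{LWW}). For $N\ge3$, however, we know of no published range of volumes in which balls have been shown to be maximizers.

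Let $B_R$ be a geodesic ball of radius $R$. Then
$$
\nu_2(B_R)=\nu(R):=\frac1{h(R)}-(N-1)\cot R,\qquad\text{where }\ h(R):=\frac{|B_R|}{\sigma(\de B_R)} .
$$
Our first result is Brock's inequality on the sphere, in quantitative form. We write $\mathcal A(\O)$ for the minimum of $|\O\triangle B|$ over geodesic balls $B$ with $|B|=|\O|$.

\begin{thm}\label{thm1}
Let $N\ge2$ and let $R\in(0,\frac\pi2)$ satisfy $\nu(R)\ge\tan R$. This is the case whenever $\tan^4R\le\frac{N+2}2$. Then there is $\beta=\beta(N,R)>0$ such that
$$
\nu_2(\O)\bigl(1+\beta\mathcal A(\O)^2\bigr)\le\nu_2(B_R)\qquad\text{for every domain $\O\subset\Sn$ with $|\O|=|B_R|$.}
$$
In particular $W\!B_{\Sn}(|B_R|)=\nu(R)$, and geodesic balls are the only maximizers.
\end{thm}

We stress that $\O$ need not lie in a hemisphere. The admissible radii approach $\frac\pi2$ as $N\to\infty$, but they stop short of it. The next result shows that this is unavoidable.

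\begin{thm}\label{thm2}
For $N\ge2$ the equation $(N-1)h(R)^2\nu'(R)=1$ has exactly one solution $R_N\in(0,\pi)$, and the following holds.
\begin{itemize}
\item[(i)] For every $R\in(R_N,\pi)$ there are shells $\O=B_{\rho'}\setminus\overline{B_\rho}$, with $\rho'$ arbitrarily close to $R$, such that $|\O|=|B_R|$ and $\nu_2(\O)>\nu_2(B_R)$.
\item[(ii)] We have $R_N>\frac\pi2$ for $N=2,3$, $R_4=\frac\pi2$, and $R_N<\frac\pi2$ for $N\ge5$. Moreover $R_N=\frac\pi2-(1+o(1))N^{-1/4}$ as $N\to\infty$.
\end{itemize}
\end{thm}

\begin{cor}
For every $N\ge5$, Brock's inequality fails among domains compactly contained in an open hemisphere of $\Sn$.
\end{cor}

Our third theorem says that $R_N$ is asymptotically the true threshold, among all domains of the sphere.

\begin{thm}\label{thm3}
For every $\delta\in(0,1)$ there is $N_\delta$ such that, for $N\ge N_\delta$ and $R\in(0,\pi)$:
\begin{itemize}
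\item[(i)] if $R\le\frac\pi2-(1+\delta)N^{-1/4}$, then $W\!B_{\Sn}(|B_R|)=\nu(R)$, and geodesic balls are the only maximizers;
\item[(ii)] if $R\ge\frac\pi2-(1-\delta)N^{-1/4}$, then $W\!B_{\Sn}(|B_R|)>\nu(R)$.
\end{itemize}
\end{thm}

We do not determine the exact threshold in a fixed dimension. We conjecture that balls are maximizers for all $R\le\min\{R_N,\frac\pi2\}$. The question for the whole hemisphere remains open only for $N=3,4$. Indeed, for $N=2$ one can fill in the holes of $\O$ and apply Weinstock's conformal argument to the resulting disc $\O'$. This gives $\nu_2(\O)\le 2\pi/\sigma(\de\O')\le1/\sin R=\nu(R)$.

Let us describe the proofs. In \cite{Brock,BS,CR} the eigenfunctions of the ball serve as test functions, and the resulting weighted perimeter is estimated by means of a radial vector field. On the sphere these functions blow up at the antipode, and their energy density increases with the distance from the center. Moreover, a radial vector field does not see the boundary of a lune. We use two other tools. The first is a monotonicity formula, Proposition~\ref{mono}, which compares $\O$ at each distance $s$ from a pole with an \emph{off-center} ball depending on $s$. It rests on a capillary inequality of the type studied in euclidean balls by Bokowski and Sperner \cite{BoS}. The second, Lemma~\ref{center}, is a version of Weinberger's center of mass argument \cite{Weinberger} which gives one pole that works for all radial profiles at once. It also provides an $(N+1)$st test function, which controls the part of $\O$ near the antipode. A related choice of pole, for simply connected surfaces, is made by Provenzano and Savo \cite{PS}. As for Theorem~\ref{thm2}, small holes were used earlier for the Steklov problem at fixed perimeter \cite{GP,FS}, and for the Neumann problem on caps of $\mathbb S^2$ larger than a hemisphere \cite{BLMN}.

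Section~\ref{s:balls} deals with balls and shells and proves Theorem~\ref{thm2}. The weighted isoperimetric inequalities are derived in Section~\ref{s:iso}. Theorem~\ref{thm1} is proved in Section~\ref{s:upper}, and Theorem~\ref{thm3} in Section~\ref{s:asym}.

\medskip
\noindent{\em General Notation:} We put $m:=N-1$, and $\sigma$ is the $m$-dimensional Hausdorff measure. Given a pole $p\in\Sn$, we write $x=\cos r\,p+\sin r\,\theta$ with $r\in[0,\pi]$ and a unit vector $\theta\perp p$. We set $z:=\cos r$, $B_s:=\{r<s\}$, $V(s):=|B_s|$ and $A(s):=V'(s)$. A radial function is regarded as a function of $r$ or of $z$. Primes denote derivatives in $r$, and a subscript $z$ denotes derivatives in $z$.

\section{Geodesic balls and shells}\label{s:balls}
Recall that $\nu_2(\O)$ is the largest number such that
\be\label{var}
\nu_2(\O)\int_{\de\O}u^2\,d\sigma\le\int_\O|\nabla u|^2\qquad\text{for all $u\in H^1(\O)$ with $\int_{\de\O}u\,d\sigma=0$.}
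\ee
The components of $f(r)\theta$ are harmonic if and only if $(f'+mf\cot r)'=0$, that is, if $f$ is a linear combination of $h=V/A$ and $1/A$. On a rotationally symmetric domain, the lowest eigenvalue belonging to spherical harmonics of degree $k\ge1$ increases with $k$, as the Rayleigh quotient shows. Hence $\nu_2(B_s)=h'(s)/h(s)=\nu(s)$, and
\be\label{ric}
\nu'=\frac m{\sin^2s}-\nu^2-m\nu\cot s .
\ee
We shall work with the functions
$$
c(s):=\nu(s)-\cot s=\frac{A(s)}{V(s)}-N\cot s,\qquad b(s):=c(s)\cot s .
$$
Since $\int_{B_s}z=\frac1NA(s)\sin s$, we have
\be\label{cint}
N\int_{B_s}(z-\cos s)=c(s)V(s)\sin s .
\ee

\begin{lem}\label{ball}
We have $c>0$ and $c'>0$ on $(0,\pi)$. For $s<\frac\pi2$ and $t:=\tan s$,
\be\label{bbound}
\frac N{N+2+2t^2}<b(s)<1 .
\ee
Moreover, as $N\to\infty$, uniformly for $t^4\le2N$,
\be\label{bexp}
h(s)=\frac tN\Bigl(1+O\Bigl(\frac{t^2}N\Bigr)\Bigr),\qquad b(s)=1-\frac{2t^2}N+O\Bigl(\frac1N\Bigr).
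\ee
\end{lem}

\begin{pf}
Positivity of $c$ follows from \eqref{cint}. By \eqref{ric},
\be\label{cric}
c'=N-c^2-(N+1)c\cot s,\qquad t\,b'=N-(N+2)b-t^2(b+b^2),
\ee
and $c'(0)=b(0)=\frac N{N+2}$. At a first zero of $c'$ we would have $c''=(N+1)c/\sin^2s>0$, which is impossible. Likewise $b'<0$ wherever $b=1$, so $b<1$. The left-hand side of \eqref{bbound} is decreasing and agrees with $b$ at $s=0$, and $b'>0$ wherever $b$ does not exceed it. This proves \eqref{bbound}.

Substituting $\sin r=e^{-u}\sin s$ in $h(s)=\int_0^s(\sin r/\sin s)^mdr$, we get
$$
\frac{Nh}t=N\int_0^\infty\frac{e^{-Nu}\,du}{\sqrt{1+t^2(1-e^{-2u})}}
=1-\frac{t^2}{N+2}+\frac{3t^4}{(N+2)(N+4)}+O\Bigl(\frac{t^6}{N^3}\Bigr).
$$
Since $b=t^{-2}(t/h-N)$, this gives \eqref{bexp}.
\end{pf}

As $\nu(s)\cot s=b(s)+t^{-2}$, it follows from \eqref{bbound} that $\nu(s)\ge\tan s$ if $2t^4\le N+2$. This is the sufficient condition stated in Theorem~\ref{thm1}.

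\medskip
\noindent{\em Proof of Theorem~\ref{thm2}.} Put $F:=h^2\nu'-\frac1m$. Differentiating \eqref{ric}, we find
$$
(F\sin^ms)'=\sin^ms\,\Bigl[m\Bigl(\frac h{\sin s}\Bigr)^2(c-\cot s)-\cot s\Bigr].
$$
The bracket is positive on $[\frac\pi2,\pi)$. On $(0,\frac\pi2)$ it has the sign of $m(h/\sin s)^2(c\tan s-1)-1$. Here $h/\sin s$ is increasing, its logarithmic derivative being $c$, and $c\tan s$ increases from $0$ to $\infty$. So the bracket changes sign exactly once, from negative to positive. Since $F\sin^ms$ tends to $0$ at $0$ and to $+\infty$ at $\pi$, the function $F$ has exactly one zero $R_N$. It is negative before $R_N$ and positive after it.

(i) For small $\rho>0$ define $\rho'$ by $V(\rho')=V(R)+V(\rho)$, and let $\O=B_{\rho'}\setminus\overline{B_\rho}$. For $\zeta\in[0,2]$ consider the positive function $f=(V+\zeta V(\rho))/A$. As $\rho\to0$,
\begin{align*}
-\frac{f'(\rho)}{f(\rho)}&=\frac1\rho\Bigl(m-\frac N{1+\zeta}\Bigr)+O(\rho),\\
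\frac{f'(\rho')}{f(\rho')}&=\nu(R)+V(\rho)\frac{A(R)}{V(R)^2}\bigl(h(R)^2\nu'(R)-\zeta+o(1)\bigr).
\end{align*}
By the intermediate value theorem these numbers coincide for some $\zeta=\frac1m+O(\rho)$. Their common value is a Steklov eigenvalue of degree one, and it is the lowest of that degree because $f>0$. The only nonzero eigenvalue of degree zero is
$$
\Bigl(\frac1{A(\rho)}+\frac1{A(\rho')}\Bigr)\Bigl(\int_\rho^{\rho'}\frac{ds}{A(s)}\Bigr)^{-1},
$$
which tends to $\infty$. Therefore
$$
\nu_2(\O)=\nu(R)+V(\rho)\frac{A(R)}{V(R)^2}\bigl(F(R)+o(1)\bigr),
$$
and (i) follows.

(ii) By \eqref{ric}, $F(\frac\pi2)$ has the sign of $d_N-1$, where $d_N:=\frac{m^2}N\bigl(\int_0^{\pi/2}\sin^ms\,ds\bigr)^2$. We have
$$
d_2=\frac12,\quad d_3=\frac{\pi^2}{12},\quad d_4=1,\quad d_5=\frac{9\pi^2}{80}>1,\qquad\frac{d_{N+2}}{d_N}=\frac{(m+1)^3}{m^2(m+3)}>1 .
$$
This gives the position of $R_N$ relative to $\frac\pi2$. Finally, if $t^4=N/K$ with $K\ge\frac12$ fixed, then $\nu'=t^2+O(1)$ by \eqref{bexp} and \eqref{cric}, so $mh^2\nu'\to1/K$. Taking $K$ on either side of $1$ shows that $N^{-1}\tan^4R_N\to1$.\done

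\section{Weighted isoperimetric inequalities on the sphere}\label{s:iso}
In this section we fix a pole $p$, a radius $R\in(0,\frac\pi2)$ and a domain $\O$ with $|\O|=v:=V(R)$. For a domain $E$ and a radial function $w$ we put
$$
\M_E[w]:=\int_{\de E}w\,d\sigma-N\cot R\int_Ew,\qquad M_E(s):=\M_E[(\cos s-z)_+],
$$
and
$$
Y_E(s):=|E\cap\{r>s\}|,\quad P_E(s):=\sigma(\de E\cap\{r>s\}),\quad a_E(s):=\sigma(E\cap\{r=s\}).
$$
The functions $Y_E$ and $M_E$ are Lipschitz, and almost everywhere
\be\label{Mprime}
Y_E'=-a_E,\qquad M_E'=-\sin s\,(P_E-N\cot R\;Y_E).
\ee

We use two classical facts. The first is that geodesic balls minimize perimeter among subsets of $\Sn$ of given volume. For the second, fix a unit vector $e\perp p$, and replace each slice $E\cap\{r=s\}$ of a set by the cap of $\{r=s\}$ with the same measure and with center at $\theta=e$. This cap symmetrization preserves volume and does not increase perimeter; see e.g.\ \cite{MHH}.

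\begin{lem}\label{cap}
Let $s\in(0,\pi)$ be a regular value of $r|_{\de\O}$. Let $C$ be a geodesic ball with $Y_C(s)=Y_\O(s)$ whose boundary crosses $\{r=s\}$ transversally. Let $\lambda$ be the cosine of the angle between $\nabla r$ and the outer normal of $C$ along the intersection. Then
$$
P_\O(s)-\lambda a_\O(s)\ge P_C(s)-\lambda a_C(s).
$$
\end{lem}

\begin{pf}
We omit the argument $s$. For $a\in(0,A(s))$ and $\gamma\in(0,\pi)$, let $D=D(a,\gamma)$ be the geodesic ball, of any radius in $(0,\pi)$, which cuts $\{r=s\}$ in the cap of measure $a$ centered at $\theta=e$, and whose outer normal makes the angle $\gamma$ with $\nabla r$ there. After a rotation, $C$ is one of these balls. If $H_D$ is the sum of the principal curvatures of $\de D$, the first variation formula reads
\be\label{firstvar}
dP_D=H_D\,dY_D+\cos\gamma\,da .
\ee

Map $\{r>s\}$ conformally onto a half-space, sending the boundary points $\theta=e$ and $\theta=-e$ to $0$ and $\infty$. Then $D\cap\{r>s\}$ becomes the segment of a euclidean ball which has contact angle $\gamma$ and whose base is centered at $0$. For fixed $\gamma$ these convex sets are dilates of each other, so $Y_D$ increases with $a$. For fixed $a$ they sweep out the half-space, with $\de_\gamma Y_D>0$. Thus the equation $Y_D=Y_\O$ defines $\gamma$ as a smooth nonincreasing function of $a\in(0,A(s))$. Along this curve $P_D$ is a convex function of $a$ with derivative $\cos\gamma$, by \eqref{firstvar}. Hence
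\be\label{tangent}
P_D\ge P_C+\lambda(a-a_C)\qquad\text{whenever $Y_D=Y_\O$.}
\ee

Let $E$ be the cap symmetrization of $\O\cap\{r>s\}$. Since $a_\O$ is continuous at $s$, the trace of $E$ on $\{r=s\}$ is the cap of measure $a_\O$. So the perimeter of $E$ inside $\{r>s\}$ is at most $P_\O$. For $D$ as in \eqref{tangent}, the set $E\cup(D\cap B_s)$ has the volume of $D$, and its perimeter is at most $P_\O+|a-a_\O|+\sigma(\de D\cap B_s)$. The isoperimetric inequality gives $P_\O+|a-a_\O|\ge P_D$. We insert \eqref{tangent} and let $a\to a_\O$.
\end{pf}

For $\alpha\in[0,\pi]$ let $C_\alpha$ be the ball of radius $R$ centered at $\cos\alpha\,p+\sin\alpha\,e$. We write $Y_\alpha,P_\alpha,a_\alpha,M_\alpha$ for the associated functions. Since $|\O|=v$,
$$
Y_0(s)=(v-V(s))_+\le Y_\O(s)\le\min\{v,V(\pi-s)\}=Y_\pi(s).
$$
So for each $s$ we can choose $\alpha(s)$ with $Y_{\alpha(s)}(s)=Y_\O(s)$.

\begin{pro}\label{mono}
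For $s\in(0,\pi)$ there is a concave function $\Phi(s,\cdot)$ on $[Y_0(s),Y_\pi(s)]$ such that $M_\alpha(s)=\Phi(s,Y_\alpha(s))$ for all $\alpha$. The function
$$
\Psi(s):=M_\O(s)-M_{\alpha(s)}(s)=M_\O(s)-\Phi(s,Y_\O(s))
$$
is nonincreasing and nonnegative on $(0,\pi)$.
\end{pro}

\begin{pf}
The spheres $\de C_\alpha$ and $\{r=s\}$ cross transversally precisely when $|s-R|<\alpha<\min\{s+R,2\pi-s-R\}$. In this range the law of cosines gives
$$
\lambda=\frac{\cos\alpha-\cos s\cos R}{\sin s\sin R},\qquad\text{so that}\qquad\de_\alpha\lambda<0,\quad\de_s(\lambda\sin s)=\sin s\cot R .
$$
The rotation moving $C_\alpha$ has radial speed $\theta\cdot e$, and thus $\de_\alpha Y_\alpha=\int_{C_\alpha\cap\{r=s\}}\theta\cdot e\,d\sigma$. This is positive in the crossing range and zero outside it. We claim that
\be\label{Malpha}
\de_\alpha M_\alpha=\lambda\sin s\;\de_\alpha Y_\alpha\qquad\text{for $0<\alpha<\pi$,}
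\ee
where the right-hand side is read as zero outside the crossing range. Both sides are continuous in $s$ and tend to $0$ as $s\to\pi$, so it suffices to compare their $s$-derivatives away from the points of tangency. Outside the crossing range both derivatives vanish, since $P_\alpha$ and $Y_\alpha$ are locally independent of $\alpha$. Inside it, \eqref{firstvar} gives $\de_\alpha P_\alpha=m\cot R\,\de_\alpha Y_\alpha-\lambda\,\de_s\de_\alpha Y_\alpha$. By \eqref{Mprime} we then have
$$
\de_s\de_\alpha M_\alpha=\sin s\,\bigl(\cot R\;\de_\alpha Y_\alpha+\lambda\,\de_s\de_\alpha Y_\alpha\bigr)=\de_s\bigl(\lambda\sin s\;\de_\alpha Y_\alpha\bigr).
$$
This proves \eqref{Malpha}.

It follows that $\Phi$ is well defined and continuous. It is smooth on $\{Y_0(s)<Y<Y_\pi(s)\}$, where
\be\label{Phider}
\de_Y\Phi=\lambda\sin s,\qquad\de_s\Phi=-\sin s\,(P_\alpha-N\cot R\;Y-\lambda a_\alpha).
\ee
As $\lambda$ decreases with $\alpha$, the function $\Phi(s,\cdot)$ is concave. The derivatives \eqref{Phider} are bounded and $Y_0,Y_\pi$ are Lipschitz, so $\Psi$ is locally Lipschitz on $(0,\pi)$.

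At almost every $s$ with $Y_0<Y_\O<Y_\pi$, we get from \eqref{Mprime}, \eqref{Phider}, Sard's theorem and Lemma~\ref{cap} that
$$
\Psi'=-\sin s\,\bigl[(P_\O-\lambda a_\O)-(P_\alpha-\lambda a_\alpha)\bigr]\le0,\qquad\alpha=\alpha(s).
$$
Now let $\alpha\in\{0,\pi\}$. On the set where $Y_\O=Y_\alpha$ we have $\Psi=M_\O-M_\alpha$, so $\Psi'=-\sin s\,(P_\O-P_\alpha)$ almost everywhere on this set. At such a point either $P_\alpha=0$, or $B_s$ is contained in $\O$ or in its complement. In the latter case $P_\O(s)=\sigma(\de\O)\ge A(R)\ge P_\alpha(s)$ for regular values $s$. Hence $\Psi'\le0$ almost everywhere. Since $\Psi(s)\to0$ as $s\to\pi$, the proof is complete.
\end{pf}

To state the resulting inequalities, we put
$$
\cL w:=w''-w'\cot r=w_{zz}\sin^2r,\qquad y(s):=|B_s\setminus\O|=Y_\O(s)-Y_0(s)\quad\text{for $s\le R$.}
$$

\begin{thm}\label{iso}
Let $w\ge0$ be a convex nonincreasing function of $z\in[-1,1]$, with $w_z$ absolutely continuous. Then
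\be\label{iso1}
\M_\O[w]\ge c(R)\int_\O(w-zw_z).
\ee
If in addition $w$ is affine for $z\le\cos R$, then
\be\label{iso2}
\M_\O[w]-\M_{B_R}[w]\ge\cot R\int_0^Rc\,(\cL w)\,y\,ds .
\ee
\end{thm}

\begin{pf}
Every ball $C$ of radius $R$ satisfies $\M_C[1]=c(R)v$ and $\M_C[z]=0$. Using \eqref{cint} we obtain, for $s\le R$,
\begin{align*}
M_0(s)&=c(R)v\cos s-c(s)V(s)\sin s\cot R,\\
M_\pi(\pi-s)&=-c(s)V(s)\sin s\cot R .
\end{align*}
Moreover $M_0(s)=0$ for $s\ge R$, and $M_\pi(s)=c(R)v\cos s$ for $s\le\pi-R$.

Since $c(s)\cot R\le c(R)\cot s$ for $s\le R$, these formulas show that $\Phi(s,Y)\ge c(R)Y\cos s$ at $Y=Y_0(s)$ and at $Y=Y_\pi(s)$, for every $s\in(0,\pi)$. By Proposition~\ref{mono} and continuity,
\be\label{hinge1}
M_\O(s)\ge c(R)\,Y_\O(s)\cos s\qquad\text{for $0\le s\le\pi$.}
\ee
For $s\le R$ we have $Y_\pi-Y_0=V(s)$. As $\Phi(s,\cdot)$ lies above its chord, we also get
\be\label{hinge2}
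M_\O(s)-M_0(s)\ge c(s)\,y(s)\sin s\cot R\qquad\text{for $0\le s\le R$.}
\ee
Finally, $\M_\O[1]\ge c(R)v=\M_{B_R}[1]$ by the isoperimetric inequality. By Taylor's formula,
$$
w=w|_{z=1}+|w_z|_{z=1}\,(1-z)+\int_0^\pi(\cos s-z)_+\frac{\cL w(s)}{\sin s}\,ds,
$$
and all coefficients are nonnegative. For $w=(\cos s-z)_+$ we have $w-zw_z=1_{\{r>s\}}\cos s$. So \eqref{iso1} and \eqref{iso2} follow from \eqref{hinge1} and \eqref{hinge2} by linearity.
\end{pf}

\section{The sharp upper bound for $\nu_2$}\label{s:upper}
In this section we prove Theorem~\ref{thm1}. We start with the choice of the pole.

\begin{lem}\label{center}
For every domain $\O\subset\Sn$ there are a pole $p$ and a number $r_0\in[0,\frac\pi2]$ with the following property. Let $w\ge0$ and $\vp$ be radial functions such that $\sqrt w$ and $\vp$ are Lipschitz, $\vp(r_0)=0$, and $\sqrt w\cos\vp$ vanishes at $r=0$ and $r=\pi$. Then
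\be\label{test}
\nu_2(\O)\int_{\de\O}w\,d\sigma\le\int_\O H,\qquad\text{where}\quad H:=\frac{w'^2}{4w}+w\Theta,\quad\Theta:=\vp'^2+m\frac{\cos^2\vp}{\sin^2r}.
\ee
\end{lem}

\begin{pf}
Put $Q(u):=\int_\O|\nabla u|^2-\nu_2(\O)\int_{\de\O}|u|^2d\sigma$, for scalar or vector valued $u$. For Lipschitz $f:[0,\pi]\to\R$ with $f(0)=f(\pi)=0$ let
$$
Q_p(f):=Q(f(r)\theta)=\int_\O\Bigl(f'^2+\frac{mf^2}{\sin^2r}\Bigr)-\nu_2(\O)\int_{\de\O}f^2\,d\sigma,
$$
where $r$ and $\theta$ refer to the pole $p$. This is continuous in $p$. Passing from $p$ to $-p$ replaces $r$ by $\pi-r$ and leaves $\theta$ unchanged.

We claim that there is $p$ with $Q_p(f)\ge0$ for all $f$. If not, compactness gives finitely many $f_j$ and continuous functions $\chi_j\ge0$ on $\Sn$, without a common zero, such that $Q_p(f_j)<0$ whenever $\chi_j(p)>0$. Define
$$
f_p(s):=\Bigl(\sum_j\bigl[\chi_j(p)f_j(s)^2+\chi_j(-p)f_j(\pi-s)^2\bigr]\Bigr)^{1/2}.
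$$
This is the norm of a Lipschitz vector function, so $|f_p'|$ is at most the norm of the derivative of that function. Consequently
$$
Q_p(f_p)\le\sum_j\bigl[\chi_j(p)Q_p(f_j)+\chi_j(-p)Q_{-p}(f_j)\bigr]<0\qquad\text{for all $p$.}
$$
By \eqref{var}, the continuous tangent vector field $X(p):=\int_{\de\O}f_p(r)\theta\,d\sigma$ has no zero. So $X/|X|$ is homotopic to the identity of $\Sn$. But $X(-p)=X(p)$, and an even map has even degree. This contradiction proves the claim, and we fix such a pole $p$.

Let $I_+$ be the set of $s\in[0,\pi]$ such that $Q(k(r))\ge0$ for all Lipschitz $k$ vanishing on $[0,s]$. Define $I_-$ in the same way with $[s,\pi]$. Both sets are closed, as one sees by translating $k$, and $\pi\in I_+$, $0\in I_-$. If some $s$ belonged to neither set, $Q$ would be negative definite on a two-dimensional space, contrary to \eqref{var}. Hence there is $r_0\in I_+\cap I_-$, and then $Q(k(r))\ge0$ whenever $k(r_0)=0$. Replacing $p$ by $-p$ if necessary, we may assume $r_0\le\frac\pi2$.

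Now \eqref{test} is the inequality $Q_p(f)+Q(k(r))\ge0$ for $f=\sqrt w\cos\vp$ and $k=\sqrt w\sin\vp$.
\end{pf}

From now on $|\O|=V(R)$ with $R<\frac\pi2$, and $p,r_0$ are given by Lemma~\ref{center}. We abbreviate
$$
T:=\tan R,\qquad S:=\sin R,\qquad\nu_R:=\nu(R),\qquad\mu:=\nu_R\cot R .
$$
For $w,\vp$ as in the lemma we put $q:=N\mu w-H$ and
\be\label{J}
J(\O):=\nu_R\int_{\de\O}w\,d\sigma-\int_\O H=\nu_R\M_\O[w]+\int_\O q .
\ee
Our main weight comes from the eigenfunctions of $B_R$ and is continued affinely in $z$:
\be\label{w}
w:=\frac{h(r)^2}{h(R)^2}\quad\text{for $r\le R$},\qquad w:=1+\frac{2\nu_R}S(\cos R-z)\quad\text{for $r\ge R$.}
\ee
It is of class $C^1$. We always combine it with a function $\vp$ vanishing on $[0,R]$, so that $J(B_R)=0$. Since $|\O|=|B_R|$, it follows that
\be\label{Jsplit}
J(\O)=\nu_R\bigl(\M_\O[w]-\M_{B_R}[w]\bigr)+\int_0^Rq'y\,ds+\int_{\O\setminus B_R}(q-q(R)).
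\ee
On $(0,R)$, with $\kappa:=\cot r$, a computation using \eqref{ric} gives
\be\label{inner}
w'=2w(c+\kappa),\quad\cL w=2w\bigl(m+c^2-(N-2)b\bigr),\quad H'=2mw(2c+\kappa-\kappa c^2).
\ee
As $b<1$, we have $\cL w>0$ there, and Theorem~\ref{iso} applies to $w$. For $r>R$ we have
\be\label{outer}
q-q(R)=(N\mu-m)(w-1)+\frac m{T^2}-w(\Theta-m)+\nu_R^2\Bigl(1-\frac{\sin^2r}{S^2w}\Bigr).
\ee

\medskip
\noindent{\em Proof of Theorem~\ref{thm1}.} The assumption says that $\mu\ge1$. We take $w$ from \eqref{w} and $\vp:=(r-\frac\pi2)_+$. This pair is admissible because $r_0\le\frac\pi2$. By \eqref{Jsplit} and \eqref{iso2},
$$
J(\O)\ge\int_0^RGy\,ds+\int_{\O\setminus B_R}(q-q(R)),\qquad G:=\mu(Nw'+c\,\cL w)-H' .
$$
From \eqref{inner} and $b=c\kappa$ we obtain the identity
$$
Nw'+c\,\cL w-H'=(1+c^2)\,w' .
$$
Hence $G\ge w'$ and $\int_0^RGy\,ds\ge\int_{B_R\setminus\O}(1-w)$.

It remains to estimate \eqref{outer}. By Lemma~\ref{ball}, $\cos R<\nu_RS<1/\cos R$. Thus, for $r\ge R$,
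\be\label{sw}
S^2w-\sin^2r=(\cos R-z)(2\nu_RS-\cos R-z)\ge0,
\ee
so the last term in \eqref{outer} is nonnegative.

For $R<r<\frac\pi2$ we have $\Theta-m=m\cot^2r$, and by \eqref{sw}
$$
\bigl(\log(w\cot^2r)\bigr)'=\frac{2\nu_R\sin r}{Sw}-\frac2{\sin r\cos r}\le\frac2{\sin r}\Bigl(\nu_RS-\frac1{\cos r}\Bigr)<0 .
$$
Therefore $w(\Theta-m)\le m/T^2$ and $q-q(R)\ge w-1$.

For $r>\frac\pi2$ we have $\Theta-m=1$ and $w\ge1+2\mu\ge3$, so
$$
q-q(R)\ge\frac1{T^2}-1+\nu_R^2\Bigl(1-\frac{\sin^2r}{S^2w}\Bigr).
$$
If $T<1$, this is at least $T^{-2}-1>0$. If $T\ge1$, then, as $\nu_R\ge T$, it is at least
$$
\frac1{T^2}-1+T^2\Bigl(1-\frac1{3S^2}\Bigr)=\frac{2(T^2-1)^2+1}{3T^2}>0 .
$$

Altogether there are $\beta_1,\beta_2>0$, depending only on $N$ and $R$, with
$$
J(\O)\ge\beta_1\int_{\O\triangle B_R}|r-R|\ge\beta_2|\O\triangle B_R|^2 .
$$
The last step uses $|\{|r-R|<t\}|\le2A(\frac\pi2)t$. By \eqref{test}, $\nu_R/\nu_2(\O)\ge1+J(\O)/\int_\O H$. Since $H$ is bounded in terms of $N$ and $R$, the theorem follows.\done

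\section{The critical radius in high dimensions}\label{s:asym}
We now prove Theorem~\ref{thm3}. Part (ii) is contained in Theorem~\ref{thm2}. In part (i) we have $N/T^4\ge1+\delta$, so in view of Theorem~\ref{thm1} we may assume that
$$
K:=N/T^4\in[1+\delta,2].
$$
We put $\e:=T^{-2}$ and $\xi:=z/\cos R$, so that $|\xi|\le2T$. The symbols $O$ and $o$ refer to $N\to\infty$ and are uniform in all other variables. By \eqref{bexp},
\be\label{exp}
\begin{gathered}
\mu=1+O(\e),\qquad N\mu-m=(K-2)T^2+O(1),\\
\nu_R\,c(R)=T^2+O(1),\qquad m\cos^2R=KT^2+O(1).
\end{gathered}
\ee
Suppose that $\nu_2(\O)\ge\nu_R$. By Lemma~\ref{center},
\be\label{contra}
J(\O)\le0\qquad\text{for every admissible pair $w,\vp$.}
\ee
We show that this forces $\O=B_R$ when $N$ is large. The choice of $w$ and $\vp$ will depend on $r_0$.

\begin{lem}\label{phi}
For $\xi_*\in[0,1]$ there is a radial Lipschitz function $\vp_*$, equal to $0$ where $\xi=\xi_*$ and to $\frac\pi2$ at $r=0,\pi$, whose function $\Theta$ satisfies
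$$
\Theta-m\le T^2\bigl(K\xi_*^2-3|\xi-\xi_*|+o(1)\bigr).
$$
\end{lem}

\begin{pf}
Let $\cos r_*=\xi_*\cos R$, $\vp_*:=\min\{\sqrt T|r-r_*|,\frac\pi2\}$ and $D:=|\xi-\xi_*|$. Where $\vp_*=\frac\pi2$ we have $\Theta=0$, and the claim holds because $m\ge T^4$ and $T^2D=O(T^3)$. Elsewhere $\sin r=1-o(1)$ and $\sin^2\vp_*\ge\frac4{\pi^2}TD^2\cos^2R$. So by \eqref{exp}
$$
\Theta-m=T+m\,\frac{z^2-\sin^2\vp_*}{\sin^2r}\le T^2\Bigl(K\xi_*^2+5D-\frac T4D^2+o(1)\Bigr).
$$
It remains to note that $8D-\frac T4D^2\le64/T$.
\end{pf}

Let $\xi_0\ge0$ be the value of $\xi$ at $r=r_0$, and put $d:=\delta/2$.

\begin{lem}\label{xi0}
For large $N$ we have $\xi_0>1-d$.
\end{lem}

\begin{pf}
Otherwise take $w:=\exp(-2\xi_0\xi)$, and take $\vp:=\vp_*$ with $\xi_*=\xi_0$. This pair is admissible. We have $w-zw_z=(1+2\xi_0\xi)w$ and $w'^2/(4w)\le\xi_0^2(1+T^2)w$. By \eqref{J}, \eqref{iso1}, \eqref{exp} and Lemma~\ref{phi},
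\begin{align*}
J(\O)&\ge T^2\int_\O w\,\bigl(K-1+2\xi_0\xi-\xi_0^2-K\xi_0^2+3|\xi-\xi_0|-o(1)\bigr)\\
&\ge T^2\bigl((K-1)(1-\xi_0^2)-o(1)\bigr)\int_\O w>0,
\end{align*}
contrary to \eqref{contra}.
\end{pf}

For the rest of the proof $w$ is given by \eqref{w}, and $\xi_*:=1-d$. We put $\vp:=0$ where $\xi\ge\xi_*$ and $\vp:=\vp_*$ where $\xi\le\xi_*$. By Lemma~\ref{xi0} this pair is admissible. We treat the last term of \eqref{Jsplit} first.

\begin{lem}\label{out}
For large $N$ we have $q>q(R)$ almost everywhere on $\{r>R\}$.
\end{lem}

\begin{pf}
For $r\ge R$ we have $w=1+2\mu(1-\xi)$. We shall use the elementary inequalities
\be\label{elem}
2-\frac3W+\frac1{W^2}\le W-1\quad(W\ge1),\qquad K(1-\xi^2)\ge(2+\delta)(1-\xi)\quad(\xi_*\le\xi\le1).
\ee
On $[\xi_*,1]$ we have $\Theta-m=m\cot^2r$. By \eqref{outer} and \eqref{exp}, $T^{-2}(q-q(R))$ differs there by $o(1)$, in the $C^1$ norm with respect to $\xi$, from
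$$
(K-2)(W-1)+K(1-W\xi^2)+1-\frac1W=W\Bigl(K(1-\xi^2)-2+\frac3W-\frac1{W^2}\Bigr),
$$
where $W:=3-2\xi$. Both functions vanish at $\xi=1$, and the second one is at least $\delta(1-\xi)$ by \eqref{elem}. This proves the claim for $\xi_*\le\xi<1$.

For $\xi<\xi_*$, we combine \eqref{outer}, \eqref{exp}, Lemma~\ref{phi} and \eqref{elem} to get
\begin{align*}
\frac{q-q(R)}{T^2w}&\ge K(1-\xi_*^2)-2+\frac3w-\frac1{w^2}+3(\xi_*-\xi)-o(1)\\
&\ge(2+\delta)d-2\mu(d+\xi_*-\xi)+3(\xi_*-\xi)-o(1)\ge\delta d-o(1),
\end{align*}
which is positive for large $N$.
\end{pf}

Inside $B_R$, inequality \eqref{iso2} is no longer sufficient, since it loses too much for holes far from $\de B_R$. For such holes we use the isoperimetric inequality for $\O\cup B_s$ instead.

\begin{lem}\label{in}
For large $N$ there is a function $G$ with $\int_r^RG\,ds>0$ for all $r\in[0,R)$ and
$$
\nu_R\bigl(\M_\O[w]-\M_{B_R}[w]\bigr)+\int_0^Rq'y\,ds\ge\int_0^RGy\,ds=\int_{B_R\setminus\O}\Bigl(\int_r^RG\,ds\Bigr).
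$$
\end{lem}

\begin{pf}
For $s\le R$ let $V(\rho)=v+y(s)$. Since $h(R)<T/N<\frac\pi2-R$, we have $0\le\rho-R\le h(R)V(s)/v$, and thus $m\cot\rho\ge m\cot R-2TV(s)/v$. For almost every $s$ the set $\O\cup B_s$ has perimeter $P_\O(s)+y'(s)$, and this is at least $A(\rho)$. As $dA/dV=m\cot$, we obtain
\be\label{union}
P_\O(s)-A(R)\ge\Bigl(m\cot R-\frac{2TV(s)}v\Bigr)y-y' .
\ee

For $s\le R$ put
$$
\tau:=\frac{\tan s}T,\qquad u:=\frac{1-\tau}\e,\qquad\chi:=(1+u)^{-\omega}\quad\text{with }\omega:=|\log\e|^{-1/2},
$$
and let $\chi:=1$ for $s\ge R$. Split $w=w_1+w_2$, where $w_1(0)=0$ and $w_1'=\chi w'$. Since $\chi$ is nondecreasing, \eqref{iso2} applies to $w_1$. The function $w_2'$ is nonnegative and vanishes for $s\ge R$. So \eqref{union}, an integration by parts and $\cot R\le\cot s$ give
\begin{align*}
\M_\O[w_2]-\M_{B_R}[w_2]&=\int_0^R\bigl(P_\O-A(R)-N\cot R\;y\bigr)w_2'\,ds\\
&\ge\int_0^R\Bigl(\cL w_2-\frac{2TV(s)}vw_2'\Bigr)y\,ds .
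\end{align*}
Hence the asserted inequality holds with $G:=q'+\nu_R\cL w-\nu_RE$, where
$$
E:=(1-c\cot R)(\chi\cL w+\chi'w')+\frac{2TV(s)}v(1-\chi)w' .
$$

We expand $G$ in the variable $\tau$. With $t=\tan s$ we have $\tau'=(1+t^2)/T$, $w=\tau^2(1+O(\e))$ and $w/(1+t^2)=O(\e)$. By \eqref{inner} and \eqref{bexp},
\begin{align*}
w'&=\bigl(2\tau+O(\e)\bigr)\tau',\\
\cL w&=2w\bigl(3t^2+O(1)\bigr)=T\bigl(6\tau^2+O(\e)\bigr)\tau',\\
mw'-H'&=-2mwc(1-b)=-T^2\bigl(4\tau^3+O(\e)\bigr)\tau' .
\end{align*}
Together with \eqref{exp} this yields
\be\label{G0}
q'+\nu_R\cL w=2T^2\bigl((K-2)\tau+3\tau^2-2\tau^3+O(\e)\bigr)\tau' .
\ee
To estimate $E$, note that $w'=O(T)$ and
$$
1-c\cot R=1-\tau b=O\bigl(\e(1+u)\bigr),\qquad0\le\chi'\le\frac{\omega\tau'}{\e(1+u)},\qquad0\le1-\chi\le\omega u .
$$
The function $V/\sin^N$ is increasing, its logarithmic derivative being $c$. Since $N\ge\e^{-2}$, we get
$$
\frac{V(s)}v\le\Bigl(\frac{\sin s}S\Bigr)^N=\Bigl(1-\frac{1-\tau^2}{1+t^2}\Bigr)^{N/2}\le e^{-u/4}.
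$$
As $u\le1/\e$, it follows that
$$
E=O(T)\bigl(\e(1+u)^{1-\omega}+\omega+\omega ue^{-u/4}\bigr)\tau'=O(T)(\e^\omega+\omega)\tau'=o(T)\,\tau' .
$$
Integrating this and \eqref{G0}, we conclude that, with $\tau=\tau(r)$,
$$
\int_r^RG\,ds=T^2\bigl((K-1)(1-\tau^2)+\tau^2(1-\tau)^2+o(1)(1-\tau)\bigr).
$$
Since $K-1\ge\delta$, this is positive for all $r<R$ when $N$ is large.
\end{pf}

\noindent{\em Proof of Theorem~\ref{thm3}, completed.} By \eqref{Jsplit} and Lemmas~\ref{out} and~\ref{in}, we have $J(\O)>0$ unless $|\O\triangle B_R|=0$. In view of \eqref{contra}, every domain with $|\O|=|B_R|$ and $\nu_2(\O)\ge\nu_2(B_R)$ is therefore a geodesic ball.\done

\end{document}
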